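\documentclass[prd,aps,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\res}{res}
\begin{document}

\title{Free field representation for all form factors of the O(3) nonlinear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The form factor equations of the O(3) nonlinear sigma model are solved in closed form. We replace the screening integrals of the bosonized description by lattice sums of spin-1 Bethe vectors. These sums reduce the equations to one scalar constraint, which is solved by Wick's theorem for a free fermion and two commuting currents. The kinematical residues come out correctly for any number of particles, with no correcting factors. We prove that every solution is obtained in this way, both for local operators and for operators which are semilocal with respect to an isospin rotation. As examples we give all form factors of a scalar operator of each isospin and of a twist field. We also find a local operator whose three-particle form factor contains the digamma function and so lies outside the known polynomial class.
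\end{abstract}
\maketitle

\section{Introduction}

The exact S-matrix of a massive integrable theory in two dimensions \cite{ZZ} determines a system of functional equations for the matrix elements of local operators \cite{KW,Sm}. In the bootstrap approach the solutions of these form factor equations define the operator content of the theory, so one would like to know all of them. This is difficult when the scattering is not diagonal.

For the O(3) sigma model the form factors of the basic operators were found by Kirillov and Smirnov, by fusion from the SU(2) Thirring model \cite{KS,Sm}. Balog and Hauer showed that for the spin field, the current, the energy-momentum tensor and the topological charge density they reduce to polynomials in the rapidities \cite{BH}. These four solutions have been studied in great detail \cite{BN,BW}.

Horv\'ath and Tak\'acs \cite{HT} carried out the fusion within Lukyanov's free field representation \cite{Luk} and obtained generating functions for infinitely many operators. They pointed out two problems. First, the fusion is singular and its leading term has the wrong kinematical poles, so that a factor $\tanh^2(\beta_{ij}/2)$ must be supplied by hand for each pair of particles. Second, it was not known whether the construction gives all solutions. The same problems appear in the sausage model \cite{HT2}.

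Later work removed the first problem for particular families of operators. Fateev and Lashkevich bosonized the exponential fields of a two-parameter model which has the sausage model as a limit \cite{FL}. Babujian, Foerster and Karowski gave an off-shell Bethe ansatz for the O($N$) model, with sufficient conditions for the form factor equations; for $N=3$ it reduces to a sum of residues \cite{BFK}. Neither paper proves completeness. That question has been studied most closely in the SU(2) Thirring model, where solutions are labelled by deformed cycles \cite{Sm2,NPT,NT,Nak,JMMT}. There Tarasov proved completeness for the equations at a fixed particle number, with no condition on the poles \cite{Tar}. The necessity of the conditions on the cycles which control the poles is an assumption in these works (see the introduction of \cite{JMMT}).

Here we solve both problems for the O(3) model. We give a free field formula without integrals, prove that it satisfies all the axioms, and prove that it exhausts their solutions. No growth condition or ansatz is imposed. Two known tools are used: the solution of difference equations by lattice sums of Bethe vectors, due to Reshetikhin \cite{Re} and to Tarasov and Varchenko \cite{TV1}, and the differential equation in the twist parameter found by the latter authors \cite{TV2}. The new ingredient is a basis of such sums whose singularities can be determined exactly. In this basis the axioms are equivalent to a free field problem.

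Section II fixes the axioms and recalls the Bethe vectors. Section III defines the sums and states the result. In Section IV we derive their functional equations and their determinant. Section V treats the kinematical poles and proves completeness. Section VI contains examples and Section VII the conclusions. The scalar constraint is solved in the Appendix.

\section{Review of the form factor equations and the Bethe vectors}

We write rapidities as $\beta=i\pi x$ and put $z=e^\beta$, $x_{ij}=x_i-x_j$. The triplet $V$ has the orthonormal basis $|+\rangle,|0\rangle,|-\rangle$ and the isospin generators $J^3,J^\pm$, with $J^-|+\rangle=\sqrt2|0\rangle$ and $J^-|0\rangle=\sqrt2|-\rangle$. Generators without a particle label denote the total isospin. Let $P$ be the permutation in $V\otimes V$, let $C=|00\rangle-|{+-}\rangle-|{-+}\rangle$ be the singlet, and put $K=CC^t$. The S-matrix is
\begin{equation}
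S(x)=\frac{x(x-1)-2(x-1)P+2xK}{(x+1)(x-2)} .
\end{equation}
It satisfies the Yang-Baxter equation and
\begin{equation}
S(x)^{-1}=S(-x),\qquad S(0)=-P,\qquad S(1)=-K,\qquad S(\infty)=1 .
\end{equation}

We allow a twist $\zeta=e^{2\pi i\nu}$ with $0\le\nu<1$. Local operators have $\nu=0$. A solution of the form factor equations is a sequence of meromorphic functions $F_n(x_1,\dots,x_n)\in V^{\otimes n}$, $n\ge0$, with the properties below. When arguments are permuted, the $j$th tensor factor moves with $x_j$. We abbreviate $x'=(x_3,\dots,x_n)$.

1. The function $\prod_{i<j}(x_{ij}-1)F_n$ is holomorphic near the closed physical region
\begin{equation}
{\cal D}=\{\,{\rm Re}\,x_1\ge\dots\ge{\rm Re}\,x_n\ge{\rm Re}\,x_1-2\,\}.
\end{equation}

2. For neighbouring arguments, $F_n(\dots,x_i,x_j,\dots)=S_{ij}(x_{ij})F_n(\dots,x_j,x_i,\dots)$.

3. $F_n(x_1+2,x_2,\dots,x_n)=\zeta^{-J_1^3}F_n(x_2,\dots,x_n,x_1)$.

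4. With $\gamma=2i/\pi$,
\begin{equation}
\res_{x_1=x_2+1}F_n=\gamma\,(1-M)\,C_{12}F_{n-2}(x'),\qquad
M=\zeta^{-J_1^3}S_{n1}(x_{n1}+2)\cdots S_{31}(x_{31}+2).
\end{equation}

Crossing gives $MC_{12}=S_{23}(x_{23})\cdots S_{2n}(x_{2n})\zeta^{J^3_2}C_{12}$ at $x_{12}=1$, so axiom 4 is the usual residue equation. Any other nonzero value of $\gamma$ is reached by rescaling $F_n\to c^nF_n$. A solution has Lorentz spin $s$ if a common shift of the rapidities by $\theta$ multiplies it by $e^{s\theta}$. Axioms 2 and 3 imply
\begin{eqnarray}
F_n(x_1,x_2,x')&=&M\,F_n(x_2,x_1-2,x')\label{flip}\\
&=&M\,S_{12}(2-x_{12})\,F_n(x_1-2,x_2,x').\label{step}
\end{eqnarray}

The equations commute with $J^3$, so we fix the charge $J^3=m$. A rotation by $\pi$ sends $(m,\zeta)$ to $(-m,\zeta^{-1})$, and we may assume $m\ge0$. For $\nu=0$ the equations commute with all of SU(2). It is then enough to find the highest weight solutions, $J^+F_n=0$, since the others follow by applying $J^-$.

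We next recall the algebraic Bethe ansatz \cite{KBI}. Put
\begin{equation}
L_j(t)=\begin{pmatrix}t-x_j+J^3_j&J^-_j\\ J^+_j&t-x_j-J^3_j\end{pmatrix},\qquad
p_\pm(t)=\prod_{j=1}^n(t-x_j\pm1),
\end{equation}
and let $A(t),B(t)$ be the first row of $L_n(t)\cdots L_1(t)$. Let $\Omega=|{+\dots+}\rangle$ and $\ell=n-m$. The Bethe vector $\Phi=B(t_1)\cdots B(t_\ell)\Omega$ is a symmetric polynomial in the $t_a$. We use it in the antisymmetric form
\begin{equation}
W=\frac{\prod_{a<b}t_{ab}}{\prod_ap_+(t_a)p_-(t_a)}\,\Phi ,\qquad t_{ab}=t_a-t_b .\label{W}
\end{equation}
The $t_a$ play the role of the screening rapidities of \cite{HT}. Three standard facts will be needed.

(a) $S$ is proportional to the fused spin-1 R-matrix, $S_{ij}(x_{ij})L_iL_j=L_jL_iS_{ij}(x_{ij})$ \cite{KRS}. Hence $W$ satisfies axiom 2 with $S(x)$ replaced by $\frac{x+1}{x-1}S(x)$.

(b) $W$ is a sum over the maps $r:\{1,\dots,\ell\}\to\{1,\dots,n\}$, which assign each variable to a site:
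\begin{eqnarray}
W&=&\sum_r\ \prod_{a<b}t_{ab}\prod_{r(a)<r(b)}\frac{t_{ab}-1}{t_{ab}}\ \prod_a\Bigl(\mu_{r(a)}(t_a)J^-_{r(a)}\Bigr)\,\Omega,\nonumber\\
\mu_j(t)&=&\prod_{i\le j}\frac1{t-x_i+1}\prod_{i\ge j}\frac1{t-x_i-1}.\label{sites}
\end{eqnarray}

(c) Let $\Phi_a$ be $\Phi$ with $B(t_a)$ omitted, and let $\alpha_a^\pm=p_\pm(t_a)\prod_{b\ne a}(t_{ab}\mp1)/t_{ab}$. Then
\begin{equation}
A(u)\Phi=p_+(u)\prod_a\frac{u-t_a-1}{u-t_a}\,\Phi+\sum_a\frac{\alpha^+_a}{u-t_a}B(u)\Phi_a,\qquad
J^+\Phi=\sum_a(\alpha_a^+-\alpha_a^-)\Phi_a .\label{offshell}
\end{equation}

Formula (\ref{sites}) implies
\begin{equation}
B(x_j+1)B(x_j)B(x_j-1)\,\Omega=0 .\label{wheel}
\end{equation}
Indeed, for $(t_1,t_2,t_3)=(x_j+1,x_j,x_j-1)$ a term of $\Phi$ can be nonzero only if $j\le r(3)\le r(2)\le r(1)\le j$, and $(J_j^-)^3=0$.

\section{Screening sums and the free field representation}

Let $\sigma\in\{+,0,-\}^n$ be a string of total charge $m$. We name the $\ell$ variables $t_a$ by reading $\sigma$ from left to right. A label $\sigma_j=+$ contributes no variable, $\sigma_j=0$ contributes one variable $u_j$, and $\sigma_j=-$ contributes two variables $u_j,v_j$, in this order. When no $x_{ij}$ is an integer we define
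\begin{equation}
[f]_\sigma=\sum_{u_j\in x_j+1+2\mathbb Z}\ \ \sum_{v_j\in u_j+\{1,3,5,\dots\}}
e^{i\pi\nu\sum_at_a}\ \res_u f .\label{sum}
\end{equation}
Here one takes the residue in each $u_j$ and the value in each $v_j$ at the indicated point. Our basic functions are
\begin{equation}
X_\sigma=[W]_\sigma,\qquad \Xi_\sigma=HX_\sigma,\qquad
H=e^{-i\pi\nu\sum_jx_j}\prod_{i<j}h(x_{ij}),\qquad h(x)=(x-1)\tanh\frac{i\pi x}2 .
\end{equation}
Only $u_j=x_j\pm1$ contribute to $X_\sigma$. Each term of (\ref{sites}) is a finite sum of products of functions $t_a^k\mu_j(t_a)$ with $k\le\ell-1$, and these are $O(t_a^{-2})$. So the sums converge absolutely and locally uniformly for ${\rm Im}\,\nu\ge0$. They are meromorphic in $x$, with poles only on the hyperplanes $x_{ij}\in\mathbb Z$. We regard them as the columns of square matrices $X$ and $\Xi$ on the subspace of charge $m$.

The form factors will be written as
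\begin{equation}
F_n=\sum_\sigma Q_\sigma(x_1,\dots,x_n)\,\Xi_\sigma(x_1,\dots,x_n).\label{main}
\end{equation}
A family of scalar functions $Q_\sigma$, one for each string of charge $m$ and of any length, is called {\em admissible} if it has the following properties.

(Q1) $Q_\sigma$ has period 2 in each $x_j$, so it is a function of the $z_j$. Exchanging two neighbouring arguments together with their labels changes its sign if both labels are $0$, and leaves it unchanged otherwise.

(Q2) $Q_\sigma$ is holomorphic on $(\mathbb C^*)^n$, except for at most simple poles at $z_i=-z_j$ when $\sigma_i=\sigma_j=0$.

(Q3) For every string $\sigma'$ of length $n-2$,
\begin{equation}
\res_{x_1=x_2+1}Q_{00\sigma'}+Q_{+-\sigma'}\Big|_{x_1=x_2+1}=Q_{\sigma'}(x').\label{constraint}
\end{equation}

The substitution $(x_1,x_2)\to(x_2,x_1-2)$ reverses the signs of both $Q_{00\sigma'}$ and $x_{12}-1$. Therefore (\ref{constraint}) also holds with $-+$ in place of $+-$.

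Admissible families are free field correlators. Take two commuting currents
\begin{equation}
\phi_+(x)=f(z),\qquad\phi_-(x)=f(z)\,g(z^2),
\end{equation}
where $f$ and $g$ are arbitrary sources. Take also a Gaussian fermion $\psi$ whose mean is an arbitrary Grassmann source $\eta(z)$ and whose contraction is
\begin{equation}
\langle\psi(x_1)\psi(x_2)\rangle_c=\kappa(x_{12})\Bigl[1-\tfrac12\phi_+(x_1)\phi_-(x_2)-\tfrac12\phi_-(x_1)\phi_+(x_2)\Bigr],
\qquad\kappa(x)=\frac{i\pi}2\tanh\frac{i\pi x}2 .\label{contraction}
\end{equation}
The function $\kappa$ has residue 1 at every odd integer. Let $I_+,I_0,I_-$ be the sets of positions of the three labels in a string. The generating function is
\begin{equation}
{\cal Q}_\sigma=\prod_{j\in I_+}\phi_+(x_j)\prod_{j\in I_-}\phi_-(x_j)\ \Bigl\langle\prod_{j\in I_0}\psi(x_j)\Bigr\rangle .\label{gen}
\end{equation}
Wick's theorem expands it into ordered monomials in $\phi_+,\eta,\phi_-$. Each monomial is labelled by a string $\tau$, in which $0$ stands for $\eta$. We obtain a numerical family $Q$ by replacing each monomial with a function of the same arguments,
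\begin{equation}
R_\tau=\sum_\lambda c_\lambda\bigl(z_{I_+\cup I_-};z_{I_0}\bigr)\ s_\lambda\bigl(z^2_{I_-}\bigr).\label{R}
\end{equation}
The sets now refer to $\tau$, $s_\lambda$ is the Schur polynomial, and $\lambda$ runs over the partitions with at most $|I_-|$ rows and $|I_+|$ columns. The $c_\lambda$ are arbitrary holomorphic functions of the nonzero variables $z_j$, symmetric in the first group and antisymmetric in the second. They are chosen independently for each choice of the sizes of the sets. Taylor coefficients of (\ref{gen}) in the modes of $f,g,\eta$ span the cases with finitely many nonzero $c_\lambda$, all of them Laurent polynomials.

\medskip
\noindent{\bf Theorem.} {\em Let $m\ge0$ and $0\le\nu<1$.

(i) If $Q$ is admissible, the functions (\ref{main}) satisfy axioms 1--4. For $\nu=0$ they have highest weight.

(ii) For $\nu\ne0$ every solution of charge $m$ has the form (\ref{main}) with a unique admissible $Q$. For $\nu=0$ every highest weight solution of charge $m$ has this form with some admissible $Q$.

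(iii) The admissible families are exactly those given by (\ref{gen}) and (\ref{R}), and $Q$ determines the functions $c_\lambda$ uniquely.}
\medskip

A common shift of the rapidities by $\theta$ multiplies $\Xi$ by $e^{-m\nu\theta}$, and the homogeneous components of an admissible family are admissible. So the solutions of Lorentz spin $s$ come from the families of degree $s+m\nu$ in the $z_j$.

Part (iii) does not involve the S-matrix and is proved in the Appendix. The next two sections prove (i) and (ii).

\section{Functional equations and the dependence on the twist}

We begin with a shift rule. Let $f$ have simple poles in the separate variables, and let its sum (\ref{sum}) converge absolutely. Suppose that, for some set ${\cal A}$ of variables, $f$ is divisible by $t_{ab}-1$ whenever $a\in{\cal A}$ and $b\notin{\cal A}$. Then
\begin{equation}
[f]_\sigma=\zeta^{|{\cal A}|}\,\bigl[f|_{t_a\to t_a+2,\ a\in{\cal A}}\bigr]_\sigma .\label{shift}
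\end{equation}
The shift changes the range of summation only when it moves exactly one member of a pair $u_j,v_j$. If it moves $v_j$, the two ranges differ by the points $v_j-u_j=1$. If it moves $u_j$, they differ by the points $u_j-v_j=1$. In both cases the summand vanishes there.

We claim that $\Xi_\sigma$ satisfies axioms 2 and 3, provided that the labels $\sigma_j$ move with the $x_j$ and a sign is included for each exchange of two zeros. The sign comes from the antisymmetry of $W$. Axiom 2 follows from fact (a) and $h(x)/h(-x)=(x-1)/(x+1)$.

For axiom 3, take a term of (\ref{sites}) with $x_1$ replaced by $x_1+2$, and apply (\ref{shift}) with ${\cal A}=r^{-1}(1)$. The factors $t_{ab}-1$ with $a\in{\cal A}$, $b\notin{\cal A}$ become $t_{ab}+1$, and the functions $\mu_j$ become those of the ordering $(2,\dots,n,1)$. This is the corresponding term for that ordering. The operation (\ref{sum}) is itself unchanged by $x_1\to x_1+2$. Since $h(x+2)=h(-x)$, the prefactor $H$ contributes $\zeta^{-1}$. The total factor is $\zeta^{|{\cal A}|-1}=\zeta^{-J_1^3}$, as required.

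It follows that (Q1) implies axioms 2 and 3 for (\ref{main}). Also, each column $\Xi_\sigma$ separately satisfies (\ref{step}).

Next we derive the equation in $\nu$, which is the dynamical equation of \cite{TV2}. Let $W_a^\pm$ be the expression (\ref{W}) with $\Phi$ replaced by $\alpha_a^\pm\Phi_a$. Divide the first relation in (\ref{offshell}) by $p_+(u)$ and take the coefficient of $u^{-2}$ at infinity. Together with the second relation this gives
\begin{equation}
\Bigl(\sum_at_a\Bigr)W=E(x)W+J^-\sum_aW_a^+,\qquad J^+W=\sum_a(W_a^+-W_a^-).
\end{equation}
The matrix $E$ is $\ell(\ell-1)/2$ minus the coefficient of $u^{-2}$ in $A(u)/p_+(u)$, and it is polynomial in $x$. The dependence of $W_a^\pm$ on $t_a$ is through the factor $\prod_{b\ne a}(t_{ab}\mp1)/p_\mp(t_a)$. So (\ref{shift}) gives $[W_a^+]_\sigma=\zeta[W_a^-]_\sigma$ for ${\rm Im}\,\nu>0$, where all sums converge geometrically. Hence
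\begin{equation}
\partial_\nu X=i\pi\Bigl(E(x)+\frac\zeta{\zeta-1}\,J^-J^+\Bigr)X .\label{ode}
\end{equation}
By continuity this also holds for $0<\nu<1$.

Equation (\ref{ode}) determines $\det X$ from its behaviour as $\nu\to i\infty$. In this limit the point $u_j=x_j-1$, $v_j=x_j$ dominates the sum. A term of (\ref{sites}) has a pole at $u_j=x_j-1$ only if $u_j$ is assigned to a site $\ge j$. It vanishes at $v_j=u_j+1$ if $v_j$ is assigned to a smaller site than $u_j$. Thus the matrix of leading coefficients is triangular when the strings are ordered by $\sum_jj(1-\sigma_j)$. A diagonal entry comes from the single term in which every variable is at its own site. Liouville's formula now gives
\begin{equation}
\det X=(1-\zeta)^{{\rm tr}J^-J^+/2}\,e^{i\pi\nu\,{\rm tr}E}\,\delta(x),\label{det}
\end{equation}
where $\delta$ is the product of the diagonal entries. By (\ref{sites}), $\delta$ is a nonzero constant times a product of integer powers of $x_{ij}+k$ with $k=0,\pm1,\pm2$. For $\zeta\ne1$, therefore, $\det X$ has no zeros or poles away from these hyperplanes.

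Finally we need the limit $\nu\to0$. By (\ref{ode}), the columns of $\Xi$ solve an equation $y'=(N/\nu+E_1)y$. Here $N=J^-J^+/2$ is nonnegative, and $E_1(\nu,x)$ is bounded for $0<\nu\le1/2$ and bounded $x$. The inequality $\partial_\nu\|y\|^2\ge-2\|E_1\|\,\|y\|^2$ shows that every solution obeys $\|y(\nu)\|\le{\rm const}\,\|y(\nu_0)\|$ for $\nu\le\nu_0\le1/2$. We can then let $\nu\to0$ in
\begin{equation}
y(\nu)=(\nu/\nu_0)^Ny(\nu_0)-\int_\nu^{\nu_0}(\nu/\xi)^NE_1(\xi,x)\,y(\xi)\,d\xi .
\end{equation}
The limit exists locally uniformly in $x$ and lies in $\ker N=\ker J^+$. For $y(\nu_0)\in\ker N$ it equals $y(\nu_0)+O(\nu_0)\|y(\nu_0)\|$. Taking $\nu_0$ small, we see that every vector of $\ker J^+$ occurs as a limit. Showing the twist as a superscript, we have proved that
\begin{equation}
\Xi^\nu=\Lambda_\nu(x)\,\Xi^{1/2}\quad(0\le\nu\le\tfrac12),\qquad
{\rm image\ of\ }\Lambda_0(x)=\ker J^+\ \ \mbox{for every }x .\label{Lambda}
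\end{equation}
The evolution matrix $\Lambda_\nu$ is entire in $x$ and tends to $\Lambda_0$ locally uniformly.

\section{The kinematical poles and the problem of completeness}

Until the last part of this section we assume $\zeta\ne1$. The polar set of a meromorphic function has codimension one, so it is enough to study each hyperplane $x_{12}=k$ at a generic point. There $M$ is holomorphic and invertible. We write $\epsilon=x_{12}-k$. The factor $H$ has a simple zero for even $k$ and a simple pole for odd $k\ne1$. Also $h(1)=-\gamma$.

\subsection{Singularities of the sums}

At $x_{12}=-4$ no term of $X$ is singular, and $X$ is invertible by (\ref{det}). Apply (\ref{step}) twice. The first step involves $S(4-\epsilon)$, which is regular and invertible. The second involves $S(2-\epsilon)$, which has a simple pole and a regular inverse. Taking into account the zero of $H$ at $x_{12}=-4$, we find
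\begin{equation}
\Xi\quad\mbox{and}\quad x_{12}\,\Xi^{-1}\quad\mbox{are holomorphic at }x_{12}=0 .\label{zero}
\end{equation}

At $x_{12}=-3$ a pole of $X_\sigma$ can arise only for $\sigma_1=-$, from the two points $v_1=x_2\pm1+\epsilon$. Both points lie in the range of $v_1$ for either value of $u_1$. The coefficient of $1/\epsilon$ is obtained by replacing the sum over $v_1$ with the sum of the residues at $x_2\pm1$. For $\sigma_2=+$ this gives $X_{00\sigma'}$. For $\sigma_2=0$ it gives zero, by the antisymmetry in $v_1,u_2$. For $\sigma_2=-$ the antisymmetry leaves only the point $(v_1,u_2,v_2)=(x_2+1,x_2-1,x_2)$, which gives zero by (\ref{wheel}). The behaviour at $x_{12}=3$ follows by axiom 2. Thus
\begin{eqnarray}
X_{-+\sigma'}-\kappa(x_{12})X_{00\sigma'}\quad&&\mbox{is holomorphic at }x_{12}=-3,\nonumber\\
X_{+-\sigma'}-\kappa(x_{12})X_{00\sigma'}\quad&&\mbox{is holomorphic at }x_{12}=3,\label{three}
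\end{eqnarray}
and in each case all the other columns of $X$ are holomorphic.

We now move to $x_{12}=1$. Let ${\cal C}=C_{12}\otimes V^{\otimes(n-2)}$, and let $G$ be a meromorphic solution of (\ref{step}). Since $S(1)=-K$ and $S(3)$ is regular, we have two rules.

(A) If $G$ has at most a simple pole at $x_{12}=3$, then it has at most a simple pole at $x_{12}=1$, with residue in ${\cal C}$.

(B) If $G$ has at most a simple pole at $x_{12}=-3$, then it has at most a simple pole at $x_{12}=1$, with residue in $M{\cal C}$.

At a generic point ${\cal C}\cap M{\cal C}=0$. Indeed, $M\to\zeta^{-J_1^3}$ as $x_1\to\infty$, and $C$ and $\zeta^{-J_1^3}C$ are linearly independent. Both rules apply to $\Xi_\sigma$ unless $\sigma_1\sigma_2$ is $+-$ or $-+$. So all columns other than these are holomorphic at $x_{12}=1$.

One residue must be computed directly. In $X_{-+\sigma'}$ only the terms with $u_1=x_1-1$, $v_1=x_1$ are singular at $x_{12}=1$. Put $x_2=y$ and $x_1=y+1$, and let primes refer to the particles $3,\dots,n$. Formula (\ref{sites}) gives
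\begin{equation}
B(y)B(y+1)\Omega=2p'_+(y)p'_+(y+1)\bigl[(J_1^-)^2-J_1^-J_2^-+(J_2^-)^2\bigr]\Omega
=-4p'_+(y)p'_+(y+1)\,C_{12}\Omega' .
\end{equation}
Moreover $L_2(t)L_1(t)C_{12}=(t-y+1)(t-y-2)C_{12}$. For each of the remaining variables $t$, this factor and the factor $(t-y)(t-y-1)$ from $\prod t_{ab}$ cancel the part of $p_+(t)p_-(t)$ which belongs to particles 1 and 2. The residues of that part of $1/(p_+p_-)$ at $y$ and $y+1$ are $1/2$ and $-1/2$, and $u_1-v_1=-1$. Hence
\begin{equation}
\res_{u_1=y}\ \res_{v_1=y+1}W=-\frac{C_{12}W'}{p'_-(y)p'_-(y+1)} .
\end{equation}
The identity $h(x+1)h(x)=x(x-1)$ gives $e^{i\pi\nu(2y+1)}H=-\gamma\,p'_-(y)p'_-(y+1)H'$. Multiplying, we obtain the first of the formulae
\begin{equation}
\res_{x_1=x_2+1}\Xi_{-+\sigma'}=\gamma\,C_{12}\Xi_{\sigma'},\qquad
\res_{x_1=x_2+1}\Xi_{+-\sigma'}=-\gamma\,MC_{12}\Xi_{\sigma'} .\label{respm}
\end{equation}
The second follows from the first by (\ref{flip}), which reverses the sign of $\epsilon$.

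Now apply rule (B) to $\Xi_{-+\sigma'}-\kappa\Xi_{00\sigma'}$ and rule (A) to $\Xi_{+-\sigma'}-\kappa\Xi_{00\sigma'}$. By (\ref{respm}), the value of $\Xi_{00\sigma'}-\gamma(1-M)C_{12}\Xi_{\sigma'}$ at $x_{12}=1$ lies both in $M{\cal C}$ and in ${\cal C}$. Therefore
\begin{equation}
\Xi_{00\sigma'}\big|_{x_1=x_2+1}=\gamma\,(1-M)\,C_{12}\Xi_{\sigma'} .\label{res00}
\end{equation}

\subsection{Proof of the axioms}

Let $Q$ be admissible. The only possible polar hyperplanes of (\ref{main}) which meet ${\cal D}$ are $x_{ij}=0,1,2$ with $i<j$. By axiom 2 we may take $i=1$, $j=2$, and (\ref{flip}) reduces $x_{12}=2$ to $x_{12}=0$. There $F_n$ is holomorphic by (\ref{zero}). At $x_{12}=1$ it has at most a simple pole. By (\ref{respm}) and (\ref{res00}) the residue is
\begin{equation}
\gamma\sum_{\sigma'}\Bigl[(\res Q_{00\sigma'}+Q_{-+\sigma'})-(\res Q_{00\sigma'}+Q_{+-\sigma'})M\Bigr]C_{12}\Xi_{\sigma'} .
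\end{equation}
Both round brackets equal $Q_{\sigma'}$, so axioms 1 and 4 hold. By (\ref{Lambda}) all four axioms pass to the limit $\nu\to0$, and the limit has highest weight. This proves part (i).

\subsection{Completeness for nonzero twist}

Let $F$ be any solution of charge $m$, and define $Q=\Xi^{-1}F$ for each $n$. Axioms 2 and 3 give (Q1). A point with no integer differences can be moved into ${\cal D}$ by these two axioms, using only regular S-matrices. So $F_n$, and by (\ref{det}) also $Q$, has poles only on the hyperplanes $x_{ij}\in\mathbb Z$. In view of (Q1) it remains to examine one even and one odd value of $x_{12}$.

At $x_{12}=0$ the function $F_n$ vanishes, because $S(0)=-P$. Hence $Q$ is holomorphic there by (\ref{zero}).

For the odd value consider
\begin{equation}
G=F_n-\kappa(x_{12})\sum_{\sigma'}Q_{\sigma'}(x')\,\Xi_{00\sigma'} .
\end{equation}
This function satisfies (\ref{step}). It is holomorphic at $x_{12}=1$ by axiom 4 and (\ref{res00}). The pole of $S$ at $-1$ is simple, so $G/H$ is holomorphic at $x_{12}=3$. Modify the columns of $X$ as in the second line of (\ref{three}). This does not change the determinant, so by (\ref{det}) the new columns form a holomorphic basis at $x_{12}=3$. The coefficients of $G/H$ in this basis are
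\begin{equation}
Q_\sigma\quad(\sigma_1\sigma_2\ne00),\qquad Q_{00\sigma'}+\kappa(x_{12})\bigl(Q_{+-\sigma'}-Q_{\sigma'}\bigr).
\end{equation}
They must be holomorphic, which gives (Q2) and (Q3). This proves (ii) for $\nu\neq0$. Note that this argument and the preceding one involve only the particle numbers $n$ and $n-2$.

\subsection{Completeness for local operators}

We first fix $n$ and consider solutions of axioms 2 and 3 which are holomorphic near ${\cal D}$. We call them pole-free.

They can be described as sections of a vector bundle on $\mathbb T=(\mathbb C/2\mathbb Z)^n\cong(\mathbb C^*)^n$. Every point of $\mathbb T$ can be represented in ${\cal D}$ by ordering the particles and choosing lifts of the $x_j$. Two such representatives are related by cyclic moves and by exchanges of neighbours with equal real parts. In these exchanges $S$ is holomorphic and invertible. Axioms 2 and 3 thus supply transition functions, which are consistent by the Yang-Baxter equation, unitarity and charge conservation. They define a holomorphic vector bundle ${\cal E}_\nu$ whose fibre is the subspace of charge $m$. The pole-free solutions are its global sections which are invariant under relabelling the particles. The highest weight vectors form a subbundle of ${\cal E}_0$.

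The matrix $\Lambda_0=\Xi^0(\Xi^{1/2})^{-1}$ intertwines the transition functions of ${\cal E}_{1/2}$ and ${\cal E}_0$. By (\ref{Lambda}) it maps ${\cal E}_{1/2}$ onto the highest weight subbundle at every point. The manifold $\mathbb T$ is Stein. On a Stein manifold a surjective map of holomorphic vector bundles is surjective on global sections, by Cartan's theorem B \cite{Ho}. Averaging over the relabellings, we conclude that every pole-free highest weight solution at $\nu=0$ is $\Lambda_0$ times a pole-free solution at $\nu=1/2$. By the previous subsection it therefore equals $\Xi^0\tilde Q$, where $\tilde Q$ satisfies (Q1)--(Q3) with zero on the right-hand side of (\ref{constraint}).

Now let $F$ be any highest weight solution at $\nu=0$, and suppose that $Q$ has been constructed for fewer than $n$ particles. By the Appendix it has an admissible extension $Q^*$ to $n$ particles: one sets $R_\tau=0$ for the strings of length $n$. By part (i), $F_n-\Xi^0Q^*$ is pole-free and has highest weight, so it equals some $\Xi^0\tilde Q$. Taking $Q^*+\tilde Q$ for $n$ particles completes the induction and the proof of (ii).

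\section{Explicit examples}

The simplest choice is $R_{+\dots+}=1$ for the string of length $m$, with all other $R_\tau$ equal to zero. Wick's theorem produces the Pfaffian of $\tanh(\beta_{ij}/2)$, which by Schur's identity is the product of its entries with $i<j$. So for every $k\ge0$
\begin{equation}
F_{m+2k}=\Bigl(\frac{i\pi}2\Bigr)^kH\sum_{|I|=2k}\ \prod_{\substack{i,j\in I\\ i<j}}\tanh\frac{\beta_{ij}}2
\sum_{u_j=x_j\pm1,\ j\in I}e^{i\pi\nu\sum u_j}\res_uW ,\label{tower}
\end{equation}
where $I$ runs over subsets of the particles. This is a finite sum. For $\nu=0$ it gives all form factors of a Lorentz scalar of isospin $m$, with the quantum numbers of $(n^1+in^2)^m$, where $n^a$ is the spin field.

For $m=0$ and $\nu\ne0$, formula (\ref{tower}) describes a scalar twist field with $F_0=1$. Its two-particle form factor, with $x=x_{12}$, is
\begin{equation}
F_2=\frac{i\pi}2\,\frac{x-1}{x(x-2)}\tanh^2\frac{\beta_{12}}2\,
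\Bigl[(\zeta-1)|{-+}\rangle+(\zeta^{-1}-1)|{+-}\rangle+2(x-1)\sin^2\!\pi\nu\,|00\rangle\Bigr].
\end{equation}

From now on let $\nu=0$ and $m=1$. The residues of $W$ in any one variable sum to zero. Hence the column with a single $+$ at position $j$ and zeros elsewhere equals $(-1)^{j-1}\Xi_{+0\dots0}$. The alternating sum over $j$ in (\ref{tower}) is the expansion of Schur's Pfaffian with one additional rapidity sent to infinity. We obtain
\begin{equation}
F_{2k+1}=\Bigl(\frac{i\pi}2\Bigr)^k\prod_{i<j}\Bigl[(x_{ij}-1)\tanh^2\frac{\beta_{ij}}2\Bigr]\,X_{+0\dots0},
\end{equation}
where $X_{+0\dots0}$ is rational. This explains the factors inserted in \cite{HT}. One hyperbolic tangent belongs to $H$ and the other is the fermion correlator. For instance, the component $|{-++}\rangle$ of $F_3$ is
\begin{equation}
-i\pi\,(x_{23}-2)\prod_{i<j}\frac{x_{ij}-1}{x_{ij}(x_{ij}-2)}\tanh^2\frac{\beta_{ij}}2 ,\label{F3}
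\end{equation}
which is the known result for the spin field \cite{BH} up to normalization.

The choice $R_{+0}=z_1^{\pm1}$, $R_{0+}=z_2^{\pm1}$ gives
\begin{equation}
F_2=\pm\bigl(e^{\pm\beta_1}+e^{\pm\beta_2}\bigr)\frac{x-1}{x(x-2)}\tanh^2\frac{\beta_{12}}2\ (J_1^--J_2^-)\Omega .
\end{equation}
These are the two light-cone components of the current, the example worked out in \cite{HT}.

The infinite sums enter when $\sigma$ contains a label $-$. They are evaluated by partial fractions. If $f$ is rational with simple poles $w$ and is $O(t^{-2})$, then
\begin{equation}
\sum_{k\ge0}f(x_j+2k)=-\frac12\sum_w\Psi\Bigl(\frac{x_j-w}2\Bigr)\res_{t=w}f ,\label{digamma}
\end{equation}
where $\Psi=\Gamma'/\Gamma$. This holds for any $m$. By the theorem, every form factor of every local operator is therefore a polynomial in the functions $\Psi_{ij}=\Psi\bigl((1+x_{ij})/2\bigr)$. Its coefficients are finite sums of rational functions of the rapidities times $2\pi i$-periodic functions. Let us call such coefficients elementary.

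The digamma functions do not always cancel. Take $R_{-++}=z_1^2$, $R_{+-+}=z_2^2$, $R_{++-}=z_3^2$, and all other $R_\tau$ equal to zero. This defines a local isovector operator of Lorentz spin 2. We use (\ref{digamma}), the relations $\Xi_{00+}=-\Xi_{0+0}=\Xi_{+00}$, and the reflection formula $\Psi_{ij}-\Psi_{ji}=\pi\tan(\pi x_{ij}/2)$. The result is
\begin{equation}
F_3=-\frac12\Bigl[(z_1^2-z_2^2)\Psi_{12}-(z_1^2-z_3^2)\Psi_{13}+(z_2^2-z_3^2)\Psi_{23}\Bigr]\Xi_{+00}+\mbox{elementary terms}.
\end{equation}
The vector $\Xi_{+00}$ is elementary, and it is nonzero by (\ref{F3}). Under $x_1\to x_1+2k$ an elementary function becomes a rational function of the integer $k$. The bracket, however, behaves as $(z_3^2-z_2^2)\ln k+O(1)$ for $k\to+\infty$. So this form factor is not elementary. In particular, no prescription which keeps finitely many residues of an elementary integrand can produce all local operators.

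\section{Conclusions}

We have found the general solution of the form factor equations of the O(3) sigma model, for every isospin, Lorentz spin and twist. It is the product of a universal matrix $\Xi$ and a free field correlator. The formula needs no regularization and no correcting factors, and it contains all solutions of the axioms. The polynomial form factors known before belong to the part of the construction in which only residues occur. For the remaining local operators a single transcendental function is needed.

Some questions are left open. Our free fields represent the form factors, and we have not constructed a module of the Zamolodchikov-Faddeev algebra whose traces they are. At $\nu=0$ different admissible families can give the same operator, as the relation $\Xi_{0+}=-\Xi_{+0}$ shows. We have not determined all such relations; they should be the analogues of the null cycles of the Thirring model \cite{Tar}. Finally, the constraint (\ref{constraint}) has the same shape as $(n^3)^2+n^+n^-=1$. This suggests a way to match the functions $c_\lambda$ with composite operators of the Lagrangian theory, but we have not established such a correspondence.

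\appendix

\section{Solution of the constraint}

We prove part (iii) of the theorem. Let $R$ be any family with the properties (Q1) and (Q2). Write $Q={\cal W}R$ for the result of expanding (\ref{gen}) and replacing the monomials by $R_\tau$. Each contraction (\ref{contraction}) either deletes two zeros or turns them into $+-$ or $-+$. It creates no new zeros, so ${\cal W}$ is inverted by the same operation with $-\kappa$ in place of $\kappa$. Both operations preserve (Q1) and (Q2), and neither involves longer strings than the one being computed.

Let ${\cal W}'$ be the same operation on the arguments $x'$ only. A term of $Q_{00\sigma'}$ in which argument 1 or 2 is contracted with one of the $x'$ has no pole at $x_{12}=1$. At that point, therefore,
\begin{equation}
\res Q_{00\sigma'}={\cal W}'\Bigl[\res R_{00\sigma'}+R_{\sigma'}-\tfrac12R_{+-\sigma'}-\tfrac12R_{-+\sigma'}\Bigr],\qquad
Q_{\pm\mp\sigma'}={\cal W}'R_{\pm\mp\sigma'},\qquad Q_{\sigma'}={\cal W}'R_{\sigma'} .
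\end{equation}
Since ${\cal W}'$ is invertible, the two versions of (\ref{constraint}) are equivalent to
\begin{equation}
\res R_{00\sigma'}\pm\tfrac12\bigl(R_{+-\sigma'}-R_{-+\sigma'}\bigr)=0 .
\end{equation}
So $Q$ is admissible if and only if $R$ is holomorphic and
\begin{equation}
R_{+-\sigma'}=R_{-+\sigma'}\qquad\mbox{at }z_1=-z_2 .\label{even}
\end{equation}
The same equivalence holds for families truncated at any length.

The functions (\ref{R}) clearly satisfy (\ref{even}). For the converse, fix the set $I_0$ and let $d$ be the number of remaining positions, of which $q$ carry the label $-$. Put $y_j=z_j^2$, and write $R_I$ for the function with $I_-=I$. There are $\binom dq$ sets $I$ and equally many partitions $\lambda$. The numerator of $s_\lambda(y_I)$, written as a ratio of alternants, is a $q\times q$ minor of the Vandermonde matrix $(y_j^k)_{0\le k<d}$. Let $\bar\lambda$ be the partition which corresponds to the complementary set of exponents. The Laplace expansion of the Vandermonde determinant shows that the linear system (\ref{R}) has the unique solution
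\begin{equation}
c_\lambda=\pm\sum_{|I|=q}\frac{R_I\ s_{\bar\lambda}(y_{\bar I})}{\prod_{i\in I,\,j\in\bar I}(y_i-y_j)} ,
\end{equation}
where $\bar I$ is the complement of $I$ among the $d$ positions and the sign depends only on $\lambda$. These functions have the required symmetry, and their only possible singularities are simple poles at $y_i=y_j$. The residues cancel between the two sets $I$ which differ by the exchange of $i$ and $j$. This is because the two functions $R_I$ agree there: at $z_i=z_j$ by (Q1), and at $z_i=-z_j$ by (\ref{even}). Hence the $c_\lambda$ are holomorphic, which completes the proof.

\end{document}
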